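# Finite-Horizon Gittins Indices Are Bayes-Optimal up to a Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gittins' theorem fails when rewards are summed over a finite horizon $T$. We show that it fails only by a bounded amount. Consider any number of arms with Dirichlet process (DP) priors that have an atom at the largest reward and give the mean a bounded density, such as Bernoulli arms with uniform priors. The expected total reward of the finite-horizon Gittins policy is then within a constant, independent of $T$, of the dynamic programming optimum. The best earlier guarantee we know for a tractable policy is $o(\log^2T)$. We also prove that this policy attains the optimal frequentist regret constant for all reward distributions on $[0,1]$, which settles the bounded-reward case of a problem raised by Lattimore. Both results use the multiplicative property of perturbations of mass at most one, with which Perrault sharpened Kullback–Leibler (KL) bounds for DPs.

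**Keywords:** multi-armed bandit; Gittins index; Dirichlet process; finite horizon; deviation bounds.

## 1 Introduction

The Bayesian multi-armed bandit is one of the oldest models of sequential experimentation [1, 4]. In each of $T$ rounds, a player pulls one of $K$ arms, whose reward distributions are drawn from independent priors. The largest expected total reward, $\mathrm{Opt}_T$, is given by dynamic programming. This computation is out of reach beyond a few arms, since Bernoulli rewards already lead to order $T^{2K}$ states.

The classical substitute assigns to an arm with posterior $\gamma$, when $h$ rounds remain, the index

$$g_h(\gamma)\triangleq\sup_{1\le\sigma\le h}\frac{\mathbb E[X_1+\dots+X_\sigma]}{\mathbb E[\sigma]},$$

where $\sigma$ ranges over stopping times of the arm's future rewards $X_1,X_2,\dots$. The *finite-horizon Gittins policy* pulls an arm of largest index, with ties broken by any rule. We write $\mathrm{Git}_T$ for its expected total reward. For Bernoulli arms, it runs in time polynomial in $K$ and $T$ [20].

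Under geometric discounting, the analogous policy is exactly optimal [12]. With a finite horizon it is not [3, Chapter 6]. It has nevertheless been advocated as an approximation of the optimum [20, 16, 19], largely on numerical evidence. Table 1 lists the guarantees available for tractable policies.

| Loss with respect to $\mathrm{Opt}_T$ | Priors | Policy |
|---|---|---|
| a constant fraction of $\mathrm{Opt}_T$ | independent | linear programming [13] |
| $O(\sqrt{KT})$ | arbitrary, bounded rewards | Thompson sampling [5] |
| $o(\log^2T)$ | regular, on an exponential family | upper confidence bounds [17] |
| $O(1)$ | Beta and DP, as in Theorem 3.4 | finite-horizon Gittins (this paper) |

*Table 1: Bayesian guarantees. In the last two rows, $K$ and the priors are fixed. In the setting of [17], the optimal Bayes regret is itself of order $\log^2T$.*

How much does the index policy lose as the horizon grows? We prove in Theorem 3.4 that

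$$\sup_{T\ge1}\,(\mathrm{Opt}_T-\mathrm{Git}_T)\le CK^2\rho^2,$$

where $\rho$ bounds the prior densities of the means. The Bayes regret of the index policy therefore agrees with the optimal one in every term that diverges with $T$. Theorem 4.2 shows that the same policy is asymptotically optimal on every fixed instance with rewards in $[0,1]$.

### 1.1 Notation and preliminaries

Let $\gamma$ be a finite measure on $[0,1]$ with mass $M$, and let $\mu$ be the mean of $\gamma/M$. An arm with prior $\gamma$ has reward distribution $F\sim\mathrm{DP}(\gamma)$, with mean $\theta$. Given $F$, its rewards $X_1,X_2,\dots$ are i.i.d. with law $F$, and they generate a filtration $(\mathcal F_k)$. The choice $\gamma=\alpha\delta_1+\beta\delta_0$ is a Bernoulli arm with a $\mathrm{Beta}(\alpha,\beta)$ prior.

**Throughout, every prior satisfies $\gamma(\{1\})\ge\eta$ for a fixed $\eta\in(0,1]$.** The letters $c,C$ denote positive constants that depend only on $\eta$. A subscript $a$ or $b$ refers to an arm.

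After $k$ rewards, the posterior parameter is $\gamma_k\triangleq\gamma+\sum_{l\le k}\delta_{X_l}$. The posterior mean $\mu_k\triangleq\mathbb E[\theta\mid\mathcal F_k]$ satisfies

$$|\mu_k-\mu_{k-1}|\le\frac1{M+k},\qquad \operatorname{Var}(\theta\mid\mathcal F_k)\le\frac1{4(M+k+1)}.\tag{1.1}$$

We write $F=G/G([0,1])$, where $G$ is a Gamma process with shape $\gamma$. The total mass of $G$ has mean $M$ and is independent of $F$. For bounded measurable $f$ with $\sup f<1$,

$$\mathbb E\,e^{\int f\,dG}=\exp\Big(-\int\log(1-f)\,d\gamma\Big).\tag{1.2}$$

Consequently, reweighting the law of $G$ by $e^{\int f\,dG}$ turns it into the law of $G/(1-f)$.

Let $\mathcal K_{\inf}(\nu,u)$ be the infimum of $\mathrm{KL}(\nu\|\nu')$ over laws $\nu'$ on $[0,1]$ with mean at least $u$. For $u\in[0,1)$, set

$$\Pi_\gamma(u)\triangleq\mathbb P(\theta\ge u),\qquad I_\gamma(u)\triangleq M\,\mathcal K_{\inf}(\gamma/M,u)=\sup_{0\le t<1}\int\log\Big(1-t\,\frac{x-u}{1-u}\Big)d\gamma(x).$$

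The last equality is the variational formula of [15]. Chernoff's method and (1.2) give the standard bound

$$\Pi_\gamma(u)\le e^{-I_\gamma(u)}.\tag{1.3}$$

Finally, we recall the one-armed problem in which each pull costs $\lambda\in[0,1]$. Its value is

$$w_h(\gamma,\lambda)\triangleq\sup_{0\le\sigma\le h}\mathbb E\sum_{k\le\sigma}(X_k-\lambda),$$

so $w_0=0$. For $h\ge1$, it vanishes exactly when $g_h(\gamma)\le\lambda$, and Bellman's equation gives

$$w_h(\gamma,\lambda)=\mathbb E\big[X_1-\lambda+w_{h-1}(\gamma_1,\lambda)\big]\qquad\text{for }\lambda\le g_h(\gamma).\tag{1.4}$$

An optimal stopping time is

$$n^h(\lambda)\triangleq\min\{k<h:\ g_{h-k}(\gamma_k)\le\lambda\},\qquad\text{with } n^h(\lambda)\triangleq h\text{ if there is no such }k.$$

We have $g_1(\gamma)=\mu$, and both $g_h$ and $n^h$ are nondecreasing in $h$. Since $-\mathbb E\,n^h(\lambda)$ is a subgradient of the convex function $w_h(\gamma,\cdot)$,

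$$\int_0^1\mathbb E\,n^h(\lambda)\,d\lambda=w_h(\gamma,0)-w_h(\gamma,1)=h\mu.\tag{1.5}$$

### 1.2 Existing results for finite-horizon indices

The index goes back to Bradt, Johnson and Karlin [4], who showed that it solves the problem of one unknown arm against a known one. Burnetas and Katehakis [7] derived its large-horizon asymptotics in exponential families. Bandits with DP priors were introduced in [8], and their monotonicity properties are studied in [25].

On the frequentist side, Lattimore [19] proved logarithmic regret for the index policy with Gaussian rewards, with a suboptimal constant. He listed bounded or Bernoulli rewards, and the exact constant, as open problems. The Lai–Robbins constant [18] is known to be attained by several related policies, including Bayes-UCB [16] and an optimistic version of the discounted index [14]. For Bayes-optimal discounted play with finitely many outcomes, [10] shows that the normalized payoff converges to the full-information payoff. None of these works bounds $\mathrm{Opt}_T-\mathrm{Git}_T$.

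We build on two ideas. The first is Weber's prevailing charge argument [23], in an integral form close to Whittle's [24]. The second is due to Perrault [21]. A perturbation of mass at most one contributes a mixture of exponential variables to the Gamma process, and this makes deviation probabilities supermultiplicative. In [21], the property is combined with Fekete's lemma to tighten (1.3).

We use the same property for lower bounds: once a deviation occurs, it also occurs with a margin, at the cost of a constant factor. That the factor is constant matters here, because a logarithm of $T$ lost at this step would reappear in the final gap. An atom at $1$ also appears in the sampling algorithm of [22], and other lower bounds for Dirichlet tails can be found in [22, 2].

## 2 Index bounds through the multiplicativity of a unit mass

An arm deserves a pull at price $\lambda$ when $\theta$ has a fair chance of exceeding $\lambda$ by a detectable amount. We first compare this chance with $\Pi_\gamma(\lambda)$, and then deduce bounds on the index.

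### 2.1 Deviations with a margin

The following lemma is the argument of [21, Section 2.1], in the form that we need.

**Lemma 2.1.** *Let $f$ be bounded and measurable with $f(1)>0$. For $z\in\mathbb R$ and $y\ge0$,*

$$\mathbb P\Big(\int f\,dG\ge z+yf(1)\Big)\ge\frac{\eta\,e^{-y-1}}{1+y}\;\mathbb P\Big(\int f\,dG\ge z\Big).$$

*Proof.* Write $G=G'+Z\delta_1$, where $Z\sim\mathrm{Gamma}(\eta,1)$ is independent of $G'$. Let $H(x)\triangleq\mathbb P(Z\ge x)$.

The variable $Z$ has the law of a standard exponential variable times an independent $B\sim\mathrm{Beta}(\eta,1-\eta)$, with $B=1$ if $\eta=1$. Hence $H(x)=\mathbb E\,e^{-x/B}$ for $x\ge0$. Nondecreasing functions of $B$ are positively correlated, so $H(x+y)\ge H(x)H(y)$ for $x\ge0$. This inequality is immediate for $x<0$.

Apply it conditionally on $G'$, with $x=(z-\int f\,dG')/f(1)$. It remains to note that

$$H(y)\ge\frac1{\Gamma(\eta)}\int_y^{y+1}s^{\eta-1}e^{-s}\,ds\ge\frac{\eta\,e^{-y-1}}{1+y}.\qquad\square$$

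The next lemma measures the margin in units of the noise. The atom at $1$ supplies the margin when the variance is small, and a slight tilt supplies it otherwise.

**Lemma 2.2 (Self-normalized margin).** *Let $\lambda\in[0,1)$, $\Pi\triangleq\Pi_\gamma(\lambda)$, $D\triangleq(\theta-\lambda)^+$ and $v\triangleq\int(x-\lambda)^2dF(x)$. Then*

$$\mathbb E\min\Big(D,\frac{D^2}{v}\Big)\ge\frac{c\,(1-\lambda)}{M}\cdot\frac{\Pi}{\log(e/\Pi)}.$$

*Proof.* Let $\xi(x)\triangleq x-\lambda$, and define

$$W\triangleq\int\xi\,dG,\qquad Q\triangleq\int\xi^2dG,\qquad V\triangleq\int\xi^2d\gamma,\qquad\Phi\triangleq\min\big(W^+,(W^+)^2/Q\big).$$

The total mass of $G$ is independent of $F$, so the left side of the claim equals $\mathbb E\Phi/M$. Set

$$L\triangleq\log(e/\Pi),\quad c_1\triangleq\tfrac12\eta e^{-5},\quad\kappa\triangleq8\log(e/c_1),\quad t\triangleq\big(L\max(V,\kappa L)\big)^{-1/2}.$$

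Then $t\le Lt\le1/2$ and $Lt^2V\le1$.

We start with the tilt. Let $f\triangleq\xi/(1+t\xi)$. Hölder's inequality and the reweighting property of $G$ give

$$\Pi^{1+1/L}\le\mathbb E\big[e^{-tW};W\ge0\big]\big(\mathbb E\,e^{LtW}\big)^{1/L}=\mathbb P\Big(\int f\,dG\ge0\Big)\;\mathbb E\,e^{-tW}\;\big(\mathbb E\,e^{LtW}\big)^{1/L}.$$

By (1.2), $\log\mathbb E\,e^{sW}\le s\int\xi\,d\gamma+s^2V$ for $|s|\le1/2$. The last two factors therefore have product at most $e^{(1+L)t^2V}\le e^2$. Since $\Pi^{1/L}\ge1/e$, we obtain $\mathbb P(\int f\,dG\ge0)\ge e^{-3}\Pi$.

Now $f\le\xi-t\xi^2/2$ and $f(1)\ge(1-\lambda)/2$. By Lemma 2.1 with $z=0$ and $y=1$, the event

$$A\triangleq\{W\ge tQ/2+(1-\lambda)/2\}$$

has probability at least $c_1\Pi$.

Suppose first that $V\le\kappa L$. On $A$, we have $W\ge(1-\lambda)/2$ and $W^2\ge tQ(1-\lambda)$. Hence $\Phi\ge t(1-\lambda)=(1-\lambda)/(L\sqrt\kappa)$.

Suppose now that $V>\kappa L$. By (1.2), $\mathbb E\,e^{-Q/2}\le e^{-3V/8}$, so

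$$\mathbb P(Q\le V/2)\le e^{-V/8}\le e^{-\kappa L/8}\le c_1\Pi/2.$$

On $A\cap\{Q>V/2\}$, we have $W\ge tV/4\ge1/2$ and $W^2/Q\ge t^2V/8=1/(8L)$.

In both cases, $\Phi\ge c(1-\lambda)/L$ with probability at least $c_1\Pi/2$. $\square$

### 2.2 The index

Point (ii) below is the main estimate. It says that an arm is abandoned only when its chance of beating the price is at most of order $M/h$, up to a logarithm of this ratio and a factor $1/(1-\lambda)$.

**Theorem 2.3 (Non-asymptotic index bounds).** *Let $h\ge1$ and $\lambda\in[0,1)$.*

1. *(i) We have $g_h(\gamma)\le\mu+Ch^{1/8}(M+1)^{-5/8}$.*
2. *(ii) If $g_h(\gamma)\le\lambda$, then $\Pi\triangleq\Pi_\gamma(\lambda)$ satisfies*
$$\frac{\Pi}{\log(e/\Pi)}\le\frac{CM}{h(1-\lambda)},\qquad\text{and hence}\qquad\Pi\le C\Big(\frac{M}{h(1-\lambda)}\Big)^{3/4}.$$
3. *(iii) If $g_h(\gamma)>\lambda+\varepsilon$ with $\varepsilon>0$, then $I_\gamma(\lambda)\le\log((h+1)/\varepsilon)$.*

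*Proof.* By Wald's identity given $F$, every bounded stopping time satisfies $\mathbb E\sum_{k\le\sigma}X_k=\mathbb E[\sigma\theta]=\mathbb E[\sigma\mu_\sigma]$.

(i) By (1.1), the quadratic variation of $(\mu_k)$ at time $\sigma$ is at most $\min\{\sigma/(M+1)^2,\,2/(M+1)\}$. Burkholder's inequality gives $\mathbb E|\mu_\sigma-\mu|^8\le C(M+1)^{-5}\,\mathbb E\sigma$. For $\sigma\le h$, Hölder's inequality then yields

$$\mathbb E[\sigma(\mu_\sigma-\mu)]\le\big(h^{1/7}\,\mathbb E\sigma\big)^{7/8}\big(\mathbb E|\mu_\sigma-\mu|^8\big)^{1/8}\le Ch^{1/8}(M+1)^{-5/8}\,\mathbb E\sigma.$$

(ii) Apply Proposition A.1 conditionally on $F$. With the notation of Lemma 2.2,

$$0=w_h(\gamma,\lambda)\ge\frac h2\,\mathbb E\min(D,D^2/v)-2.$$

Lemma 2.2 gives the first inequality. The second follows from $\log(e/\Pi)\le3\Pi^{-1/3}$.

(iii) Some stopping time $1\le\sigma\le h$ satisfies

$$0<\mathbb E[\sigma(\theta-\lambda-\varepsilon)]\le-\varepsilon+(h+1)\Pi_\gamma(\lambda).$$

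We conclude with (1.3). $\square$

## 3 Bayes value of the index policy

We now return to $K$ independent arms. The $k$-th pull of arm $a$ reveals $X_{a,k}$, so all policies and all one-armed stopping times are defined on the same reward sequences.

### 3.1 Reduction to single arms

This subsection uses only the independence of the arms. We express both values as integrals over a price $\lambda$. Let $S(\lambda)$ be the first $t\in\{0,\dots,T-1\}$ such that, after $t$ rounds of the index policy, all current indices are at most $\lambda$. Set $S(\lambda)\triangleq T$ if there is no such $t$.

**Lemma 3.1 (Prevailing charges).** *We have*

$$\mathrm{Opt}_T\le\int_0^1\mathbb E\min\Big(T,\sum_an_a^T(\lambda)\Big)d\lambda,\qquad\mathrm{Git}_T=\int_0^1\mathbb E\,S(\lambda)\,d\lambda.$$

*Proof.* For $k<T$, let $p_{a,k}\triangleq\min_{l\le k}g_{T-l}(\gamma_{a,l})$, so that $p_{a,k}>\lambda$ exactly when $k<n_a^T(\lambda)$. Define

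$$Y_{a,k}\triangleq\sum_{l<k}(X_{a,l+1}-p_{a,l})+w_{T-k}(\gamma_{a,k},p_{a,k}),$$

where the last term is zero for $k=T$. The function $w_{T-k-1}(\gamma_{a,k+1},\cdot)$ takes the same value at $p_{a,k}$ and $p_{a,k+1}$, because it vanishes at both when they differ. By (1.4), $(Y_{a,k})_k$ is therefore a martingale, and $Y_{a,0}=0$.

Consider any policy, with pull counts $N_a(t)$. By independence of the arms, $\sum_aY_{a,N_a(t)}$ is a martingale in $t$. As $w\ge0$, the expected reward of the policy is at most

$$\mathbb E\sum_a\sum_{l<N_a(T)}p_{a,l}=\int_0^1\mathbb E\sum_a\min\big(N_a(T),n_a^T(\lambda)\big)\,d\lambda.$$

The first claim follows from $\sum_aN_a(T)=T$.

For the index policy, let $q_t$ be the minimum over $s\le t$ of the largest index after $s$ rounds. Let $A_t$ be the arm chosen after $t$ rounds, and let $\Psi_t$ be the value of $w_{T-t}(\cdot,q_t)$ at its current posterior. Then $\Psi_0=0$, and we set $\Psi_T\triangleq0$.

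We claim that after $t$ rounds, every arm other than $A_t$ has index at most $q_t$. This holds for $t=0$. Assume it at time $t<T-1$. Indices of idle arms cannot increase, so there are two cases at time $t+1$.

- The new index of $A_t$ exceeds $q_t$. Then $A_{t+1}=A_t$ and $q_{t+1}=q_t$.
- All indices are at most $q_t$. Then the largest one equals $q_{t+1}$, and $\Psi_{t+1}=0$.

In both cases the claim persists, and $\Psi_{t+1}$ equals the value of $w_{T-t-1}(\cdot,q_t)$ at the new posterior of $A_t$. By (1.4), the expected reward of round $t+1$ is $\mathbb E[q_t+\Psi_t-\Psi_{t+1}]$. Summing gives $\mathrm{Git}_T=\mathbb E\sum_{t<T}q_t$. Finally, $q_t>\lambda$ exactly when $t<S(\lambda)$. $\square$

The two integrals differ because pulling one arm shortens the horizon of the others. We bound this effect by a product of two single-arm quantities,

$$m^h(\lambda)\triangleq\max\{k\le n^h(\lambda):\ \mu_k\le\lambda\},\qquad e(h)\triangleq\int_0^1\mathbb P\big(n^h(\lambda)<h,\ \theta>\lambda\big)\,d\lambda,$$

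with $\max\emptyset\triangleq0$. The first bounds the number of rounds that an arm can consume before it is dropped. The second is the integrated probability of a wrong stop.

**Lemma 3.2 (Decoupling).** *We have*

$$\mathrm{Opt}_T-\mathrm{Git}_T\le\sum_a\sum_{h=1}^{T-1}e_a(h)\,\sup_\lambda\mathbb P\Big(\sum_{b\ne a}m_b^T(\lambda)\ge T-h\Big).$$

*Proof.* Fix $\lambda$ and omit it from the notation. Let $d_a^h\triangleq(n_a^{h+1}-n_a^h)\mathbb 1\{n_a^h<h\}\ge0$. We first show that

$$\min\Big(T,\sum_an_a^T\Big)-S\le\sum_a\sum_{h=1}^{T-1}d_a^h\;\mathbb 1\Big\{\sum_{b\ne a}m_b^T\ge T-h\Big\}.\tag{3.1}$$

We may assume that $r\triangleq T-S\ge1$. Let $N_b$ be the number of pulls of arm $b$ in the first $S$ rounds.

Each of these pulls was made at an index above $\lambda$. When arm $b$ had $k$ observations, at most $T-k$ rounds remained. Hence $g_{T-k}(\gamma_{b,k})>\lambda$ for all $k<N_b$, that is, $N_b\le n_b^T$. Also $\mu_{b,N_b}\le g_r(\gamma_{b,N_b})\le\lambda$, so $N_b\le m_b^T$. It follows that

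$$h_a\triangleq N_a+r=T-\sum_{b\ne a}N_b\ge T-\sum_{b\ne a}m_b^T.$$

The right side of (3.1) is thus at least $\sum_a\Sigma_a$, where $\Sigma_a\triangleq\sum_{h=h_a}^{T-1}d_a^h$.

Since $g_r(\gamma_{a,N_a})\le\lambda$, we have $n_a^{h_a}\le N_a<h_a$. If $n_a^h<h$ for all $h_a\le h<T$, the sum $\Sigma_a$ telescopes and is at least $n_a^T-N_a$. Otherwise, let $h'>h_a$ be the first horizon with $n_a^{h'}=h'$. Then $\Sigma_a\ge h'-N_a\ge r$. Therefore

$$\sum_a\Sigma_a\ge\min\Big(r,\sum_a(n_a^T-N_a)\Big),$$

which is (3.1).

The two factors in each term of (3.1) depend on disjoint sets of arms, so they are independent. By Lemma 3.1, it remains to prove that $\int_0^1\mathbb E\,d^h(\lambda)\,d\lambda\le e(h)$ for a single arm.

On $\{n^h=h\}$, we have $n^{h+1}-n^h=\mathbb 1\{\mu_h>\lambda\}$. Using (1.5) and $\mu=\int_0^1\mathbb P(\mu_h>\lambda)\,d\lambda$, we get

$$\int_0^1\mathbb E\,d^h\,d\lambda=\mu-\int_0^1\mathbb P(n^h=h,\ \mu_h>\lambda)\,d\lambda=\int_0^1\mathbb P(n^h<h,\ \mu_h>\lambda)\,d\lambda.$$

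The last integral equals $\mathbb E(\mu_h-p)^+$, where $p\triangleq\min_{l<h}g_{h-l}(\gamma_l)$ is $\mathcal F_h$-measurable. By Jensen's inequality, it is at most $\mathbb E(\theta-p)^+=e(h)$. $\square$

### 3.2 Late stops and wrong stops

An arm is dropped late only if its mean is close to the price, which a bounded density makes unlikely. When it is dropped early, Theorem 2.3(ii) shows that the decision is rarely wrong.

**Lemma 3.3.** *Suppose that $\theta$ has a prior density bounded by $\rho$. For all $\lambda\in[0,1]$ and all integers $1\le t\le h$,*

$$\mathbb P\big(m^h(\lambda)\ge t\big)\le C\rho\,h^{1/8}t^{-5/8},\qquad e(h)\le C\rho\,h^{-1/2}.$$

*Proof.* Let $\tau$ be the first $k\ge t$ with $\mu_k\le\lambda$. The event $\{m^h\ge t\}=\{\tau\le n^h\}$ belongs to $\mathcal F_\tau$. On this event, $g_h(\gamma_{\tau-1})>\lambda$, so Theorem 2.3(i) and (1.1) give

$$\lambda-Ch^{1/8}t^{-5/8}\le\mu_\tau\le\lambda.$$

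By (1.1) and Chebyshev's inequality, $|\theta-\mu_\tau|\le t^{-1/2}\le h^{1/8}t^{-5/8}$ with conditional probability at least $3/4$. Hence

$$\tfrac34\,\mathbb P(m^h\ge t)\le\mathbb P\big(|\theta-\lambda|\le Ch^{1/8}t^{-5/8}\big),$$

and the first bound follows.

For the second, write $n=n^h(\lambda)$ with $\lambda<1$. If $n<h$, then $\mu_n\le g_{h-n}(\gamma_n)\le\lambda$, so $m^h=n$. The first bound thus applies to $\mathbb P(t\le n<h)$. In particular, $\mathbb P(h/2<n<h)\le C\rho h^{-1/2}$, and

$$\mathbb E\big[n^{3/4};\,n<h\big]\le\sum_{t=1}^ht^{-1/4}\,\mathbb P(t\le n<h)\le C\rho h^{1/8}\sum_{t=1}^ht^{-7/8}\le C\rho h^{1/4}.$$

Applying Theorem 2.3(ii) to the posterior $\gamma_n$, with horizon $h-n\ge h/2$, gives

$$\mathbb P(n\le h/2,\ \theta>\lambda)\le\frac{C\,\mathbb E[(M+n)^{3/4};\,n<h]}{(h(1-\lambda))^{3/4}}\le C\,\frac{(M/h)^{3/4}+\rho h^{-1/2}}{(1-\lambda)^{3/4}}.$$

We integrate over $\lambda$. Since also $e(h)\le1$, we obtain $e(h)\le C(\sqrt M+\rho)h^{-1/2}$. Finally, Chebyshev's inequality under the prior gives $3/4\le2\rho/\sqrt{M+1}$, so $\sqrt M\le3\rho$. $\square$

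We can now state the main result.

**Theorem 3.4 (Bounded loss of the index policy).** *Let the $K$ arms have independent DP priors with $\gamma_a(\{1\})\ge\eta$, under which each $\theta_a$ has a density bounded by $\rho$. Then, for every $T\ge1$,*

$$0\le\mathrm{Opt}_T-\mathrm{Git}_T\le CK^2\rho^2,$$

*where $C$ depends only on $\eta$.*

*Proof.* For $1\le t\le T$, Markov's inequality and Lemma 3.3 give, uniformly in $\lambda$,

$$\mathbb P\Big(\sum_{b\ne a}m_b^T\ge t\Big)\le\frac1t\sum_{b\ne a}\mathbb E\min(m_b^T,t)\le\frac{CK\rho\,T^{1/8}}t\sum_{s=1}^ts^{-5/8}\le CK\rho\,T^{1/8}t^{-5/8}.$$

By Lemmas 3.2 and 3.3,

$$\mathrm{Opt}_T-\mathrm{Git}_T\le CK^2\rho^2\,T^{1/8}\sum_{h=1}^{T-1}h^{-1/2}(T-h)^{-5/8}.$$

Splitting the sum at $T/2$ shows that it is at most $CT^{-1/8}$. $\square$

**Remark 3.5 (Admissible priors).** The theorem covers Bernoulli arms with $\mathrm{Beta}(\alpha_a,\beta_a)$ priors whenever $\alpha_a,\beta_a\ge1$. For uniform priors, the loss is at most a universal constant times $K^2$. By Proposition A.2, the theorem also covers every DP prior with mass at least one at the point $1$ and mass at least one on $[0,1-\delta]$, for some $\delta>0$. The rest of the base measure is arbitrary.

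## 4 Beyond the Bayesian criterion

We now fix reward distributions $\nu_1,\dots,\nu_K$ on $[0,1]$, with largest mean $\mu^*$. The policy computes its indices from the parameters $\gamma_{a,k}$ as before, whether or not the observed rewards lie in the support of the prior. No density assumption is needed in this section.

To use Theorem 2.3(ii) on a fixed instance, we need a converse to (1.3). Exponential tilting brings the Gamma process close to the required level, and Lemma 2.1 covers the remaining distance.

**Lemma 4.1 (Reverse KL bound).** *For every $u\in[0,1)$,*

$$\Pi_\gamma(u)\ge\eta\exp\big(-I_\gamma(u)-14(1+M)^{3/4}\big).$$

*Proof.* Let $f(x)\triangleq(x-u)/(1-u)$, $W\triangleq\int f\,dG$ and $\psi(t)\triangleq\int\log(1-tf)\,d\gamma$. Set $\delta\triangleq\frac12(1+M)^{-1/4}$, and let $t$ maximize $\psi$ on $[\delta,1-\delta]$.

Since $f\le1$, the function $f/(1-tf)$ takes values in $[-1/t,1/(1-t)]$. Under the law reweighted by $e^{tW+\psi(t)}$, the variable $W$ therefore has variance at most $M/\delta^2$ and mean

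$$z\triangleq\int\frac f{1-tf}\,d\gamma=-\psi'(t).$$

With $d\triangleq2\sqrt M/\delta$, Chebyshev's inequality under this law gives

$$\mathbb P(W\ge z-d)\ge\tfrac34\,e^{-I_\gamma(u)-tz-d}.$$

If $z>0$ then $t=\delta$, and if $z<0$ then $t=1-\delta$. In every case, $|z|\le2M$ and $tz+z^-=\delta|z|$, where $z^-\triangleq\max(-z,0)$. Lemma 2.1 with $y=d+z^-$ now yields

$$\Pi_\gamma(u)\ge\mathbb P(W\ge z+z^-)\ge\frac{3\eta}{4e(1+d+2M)}\,e^{-I_\gamma(u)-2\delta M-2d}.$$

The claim follows from $2\delta M+2d\le9(1+M)^{3/4}$ and $1+d+2M\le6(1+M)$. $\square$

**Theorem 4.2 (Frequentist optimality of the index policy).** *Suppose that each prior has an atom at $1$. For all distributions $\nu_1,\dots,\nu_K$ on $[0,1]$, the number $N_a(T)$ of pulls of a suboptimal arm $a$ by the index policy with horizon $T$ satisfies*

$$\lim_{T\to\infty}\frac{\mathbb E\,N_a(T)}{\log T}=\frac1{\mathcal K_{\inf}(\nu_a,\mu^*)},$$

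*with $1/\infty=0$.*

This is the Burnetas–Katehakis lower bound [6]. For Bernoulli arms with any Beta priors, it is the Lai–Robbins constant.

*Proof.* Fix $\varepsilon>0$ such that $\mu^*-3\varepsilon$ exceeds the mean of $\nu_a$, and let $*$ be an optimal arm. Define

$$B_r\triangleq\{\exists k\ge0:\ g_r(\gamma_{*,k})\le\mu^*-2\varepsilon\},\qquad k_r\triangleq\lceil\varepsilon^{-2}\log r\rceil.$$

We first show that $\sum_r\mathbb P(B_r)<\infty$. Let $r$ be large, and suppose that $k$ realizes $B_r$.

If $k>k_r$, the empirical mean of the first $k$ rewards is at most $\mu^*-\varepsilon$, because it is within $M_*/k$ of $\mu_{*,k}\le g_r(\gamma_{*,k})$. By Hoeffding's inequality, this happens for some $k>k_r$ with probability $O(r^{-2})$.

If $k\le k_r$, the posterior has mass $O(\log r)$. The first inequality in Theorem 2.3(ii) and Lemma 4.1 give

$$I_{\gamma_{*,k}}(\mu^*-2\varepsilon)\ge(1-o(1))\log r,$$

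with a deterministic $o(1)$. Put $u\triangleq\mu^*-\varepsilon$. Each function $I_\gamma$ is convex, nondecreasing and zero at $0$, so $I_\gamma(u-\varepsilon)\le(1-\varepsilon)I_\gamma(u)$. For large $r$, it follows that

$$r^{1+\varepsilon/2}\le e^{I_{\gamma_{*,k}}(u)}\le\varepsilon^{-M_*}\max_{t\in[0,1]}\prod_{l\le k}\Big(1-t+t\,\frac{1-X_{*,l}}{1-u}\Big).$$

By Proposition A.3 and Markov's inequality, this happens for some $k\le k_r$ with probability $O(r^{-1-\varepsilon/2}\log^2r)$. Summability is proved.

Next, let $\lambda\triangleq\mu^*-3\varepsilon$. Suppose that arm $a$ is pulled when it has $k$ observations, that $r$ rounds remain, and that $B_r$ fails. Then $g_r(\gamma_{a,k})>\lambda+\varepsilon$. For any fixed $t\in[0,1)$, Theorem 2.3(iii) gives

$$M_a\log(1-t)+\sum_{l\le k}\log\Big(1-t\,\frac{X_{a,l}-\lambda}{1-\lambda}\Big)\le\log\frac{T+1}\varepsilon.$$

The summands are bounded and i.i.d. Choose $t$ so that their mean $J(t,\varepsilon)$ is positive. By Hoeffding's inequality, the expected number of $k$ satisfying the display is at most $(1+o(1))\log T/J(t,\varepsilon)$. Hence

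$$\limsup_{T\to\infty}\frac{\mathbb E\,N_a(T)}{\log T}\le\frac1{J(t,\varepsilon)}.$$

If $\mu^*<1$, let $\varepsilon\to0$ and then optimize over $t$. If $\mu^*=1$, use $J(1/2,\varepsilon)\to\infty$. This proves the upper bound.

The lower bound is the usual change of measure, and only $\mu^*<1$ needs to be considered. Replace $\nu_a$ by a law $\nu'$ with mean above $\mu^*$, and let $\mathbb E'$ refer to the new instance. With $\mathrm{kl}$ the binary KL divergence, the inequality of [11] states that

$$\mathbb E\,N_a(T)\;\mathrm{KL}(\nu_a\|\nu')\ge\mathrm{kl}\big(\mathbb E\,N_a(T)/T,\ \mathbb E'N_a(T)/T\big).$$

By the upper bound, $\mathbb E\,N_a(T)$ and $T-\mathbb E'N_a(T)$ are both $O(\log T)$. The right side is therefore at least $(1-o(1))\log T$. The infimum of $\mathrm{KL}(\nu_a\|\nu')$ over these $\nu'$ is $\mathcal K_{\inf}(\nu_a,\mu^*)$, as one sees by mixing in a small atom at $1$. $\square$

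## 5 Conclusion

For DP priors with an atom at the largest reward, the finite-horizon Gittins policy is asymptotically optimal on every bounded instance. When the means also have bounded prior densities, it is Bayes-optimal up to an additive constant. The atom gives index bounds that do not deteriorate with the horizon, and a decoupling argument turns them into a bound on the Bayes value. We leave the following questions open.

- Theorem 3.4 excludes unbounded densities, and in particular the Jeffreys prior. A version of Lemma 3.3 that accounts for the small variance near $0$ and $1$ may cover them.
- We have not optimized the constant or its dependence on $K$ and $\rho$. We do not know whether $\mathrm{Opt}_T-\mathrm{Git}_T$ converges, or whether it stays bounded away from zero.
- Our proofs assume bounded rewards. They do not settle the exact regret constant in the Gaussian setting of [19].

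## A Miscellaneous

**Proposition A.1.** *Let $X_1,X_2,\dots$ be i.i.d. in $[0,1]$ with mean $\theta$, and let $\lambda\in[0,1]$. Set $D\triangleq(\theta-\lambda)^+$ and assume $v\triangleq\mathbb E(X_1-\lambda)^2>0$. Let $R_k\triangleq\sum_{l\le k}(X_l-\lambda)$ and $\sigma\triangleq\min\{k:R_k<-1\}\wedge h$. Then*

$$\mathbb E R_\sigma\ge\frac h2\min(D,D^2/v)-2.$$

*Proof.* We always have $R_\sigma\ge-2$, which settles the case $D=0$. Otherwise, let $s\triangleq\min(1,D/v)$. Since $e^x\le1+x+x^2$ on $[-1,1]$,

$$\mathbb E\,e^{-s(X_1-\lambda)}\le1-sD+s^2v\le1.$$

The maximal inequality for the supermartingale $e^{-sR_k}$ gives $\mathbb P(\sigma=h)\ge1-e^{-s}\ge s/2$. By Wald's identity, $\mathbb E R_\sigma=D\,\mathbb E\sigma\ge Dhs/2$. $\square$

**Proposition A.2.** *If $\gamma(\{1\})\ge1$ and $\gamma([0,1-\delta])\ge1$ for some $\delta>0$, then $\theta$ has a density bounded by $(M-1)^2/\delta$.*

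*Proof.* Separating a unit mass at $1$ gives $1-\theta=U^{1/(M-1)}R$ in law. Here $U$ is uniform on $[0,1]$, and $1-R$ is the mean of an independent $\mathrm{DP}(\gamma-\delta_1)$. The distribution function of $1-\theta$ is thus $H(x)=\mathbb E\min\{1,(x/R)^{M-1}\}$. It has a density, which is at most $(M-1)H(x)/x$.

Separating a unit mass in $[0,1-\delta]$ shows that $1-\theta$ stochastically dominates $\delta B$, where $B\sim\mathrm{Beta}(1,M-1)$. As $M\ge2$, this gives $H(x)\le(M-1)x/\delta$. $\square$

**Proposition A.3** (see [9]). *If $Z_1,\dots,Z_k$ are independent and nonnegative with means at most $1$, then*

$$\mathbb E\max_{t\in[0,1]}\prod_{l\le k}(1-t+tZ_l)\le k+1.$$

*Proof.* The product is a nonnegative combination of the polynomials $\binom kjt^j(1-t)^{k-j}$. Each of them is at most $1$ on $[0,1]$ and has integral $1/(k+1)$. The maximum of the product is therefore at most $k+1$ times its integral, and this integral has expectation at most $1$. $\square$
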